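\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{itheo}{Theorem}[section]
\newtheorem{idefi}[itheo]{Definition}
\newtheorem{pr}{Proposition}[subsection]
\newtheorem{lem}[pr]{Lemma}
\theoremstyle{remark}
\newtheorem{irema}[itheo]{Remark}
\newtheorem{rema}[pr]{Remark}
\numberwithin{equation}{subsection}

\newcommand\A{\mathcal{A}}
\newcommand\Ao{\mathcal{A}^{op}}
\newcommand\OO{\mathcal{O}}
\newcommand\T{\mathcal{T}}
\newcommand\C{\mathcal{C}}
\newcommand\LL{\mathcal{L}}
\newcommand\RR{\mathcal{R}}
\newcommand\DQ{\mathcal{D}_Q}
\newcommand\Dp{\mathcal{D}_p}
\newcommand\Db{\mathcal{D}^b}
\newcommand\Dm{\mathcal{D}^-}
\newcommand\Dpl{\mathcal{D}^+}
\newcommand\Du{\mathcal{D}^u}
\newcommand\bX{\mathbf{X}}
\newcommand\z{\mathbb{Z}}
\newcommand\DD{\mathbb{D}}
\newcommand\SOD{\operatorname{SOD}}
\newcommand\Hom{\operatorname{Hom}}
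\newcommand\RHom{\operatorname{RHom}}
\newcommand\sHom{R\mathcal{H}om}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\id{\operatorname{id}}
\newcommand\spe{\operatorname{Spec}}
\newcommand\ann{^{\mathrm{ann}}}

\begin{document}

\title{Semi-orthogonal decompositions of half-bounded and unbounded coherent derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a scheme proper over a Noetherian ring, M. Bondarko used semi-orthogonal decompositions of the category of perfect complexes to construct decompositions of the categories $D^b$, $D^-$, $D^+$, and $D^u$ of bounded, bounded above, bounded below, and unbounded complexes with coherent cohomology. We compare {\it all} decompositions of these categories, for any separated Noetherian scheme $X$ and any coherent algebra $\A$ on it.

The central result is a canonical bijection between the decompositions of $D^-(\A)$ and those of $D^-(\Ao)$; for $\A=\OO_X$ it is an involution. Every decomposition of $D^-$ has an adjacent decomposition of $D^+$, and all decompositions of $D^+$ arise in this way if $X$ has a dualizing complex. Every decomposition of $D^u$ or $D^b$ comes from a unique decomposition of perfect complexes. In contrast, $D^-$ and $D^+$ can have infinitely many decompositions when perfect complexes have only the trivial ones.

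The proofs rest on a geometric statement: the cohomology sheaves of the kernel of a projection functor on $D^-$ have supports that are proper over both factors of $X\times X$.
\end{abstract}

\noindent\textbf{\textit{2020 Mathematics Subject Classification.}} 14F08, 18G80 (Primary) 14A22, 16E35 (Secondary).

\noindent\textbf{\textit{Key words and phrases.}} Semi-orthogonal decomposition, admissible subcategory, coherent algebra, perfect complex, Fourier--Mukai kernel, proper correspondence.

\tableofcontents

\section{Introduction}

Theorem 1.3 of \cite{bon} produces semi-orthogonal decompositions of several derived categories of coherent sheaves from decompositions of the category of perfect complexes. For the bounded category it also shows, under an assumption on alterations, that there are no others. The main subject of the present paper is the remaining three categories: the bounded above, the bounded below, and the unbounded one. We relate all their decompositions to each other. We do not need properness, and we allow non-commutative coefficients.

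To state the results we need some notation. Subcategories are always strictly full, and functors between derived categories are always derived.

\begin{idefi}\label{dmain}
Throughout, $X$ is a separated Noetherian scheme and $\A$ is an associative unital $\OO_X$-algebra that is coherent as an $\OO_X$-module. The main example is $\A=\OO_X$; Azumaya algebras and orders give others.
\begin{enumerate}
\item $\DQ=\DQ(\A)$ is the derived category of right $\A$-modules with quasi-coherent cohomology. The subcategory $\Du\subset \DQ$ consists of the complexes with coherent cohomology, and $\Dm,\Dpl,\Db\subset \Du$ consist of those whose cohomology is bounded above, bounded below, and bounded, respectively. The subcategory $\Dp\subset \Db$ consists of the perfect complexes, that is, of those locally isomorphic to bounded complexes of finitely generated projective $\A$-modules.

We write $\Dm(\Ao)$, $\Dm(X)$, etc. for the categories attached to the algebras $\Ao$ and $\OO_X$.

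\item A (semi-orthogonal) {\it decomposition} of a triangulated category $\T$ is a couple $D=(\LL,\RR)$ of triangulated subcategories such that $\Hom(\LL,\RR)=0$ and every object $M$ of $\T$ fits into a distinguished triangle $L\to M\to R\to L[1]$ with $L\in \LL$ and $R\in \RR$. The class of these couples is denoted by $\SOD(\T)$. The subcategories that occur as $\LL$ (resp. $\RR$) are the {\it right} (resp. {\it left}) {\it admissible} ones.

\item Let $\C$ and $\T$ be triangulated subcategories of $\DQ$. Then $\C^\perp_{\T}=\{M\in \T:\ \Hom(\C,M)=0\}$, and $\C^{\coprod}$ is the smallest triangulated subcategory of $\DQ$ that contains $\C$ and is closed under coproducts. The couples $D^{\perp}_{\T}$, $D^{\coprod}$, and $D\cap\T$ are defined componentwise. A decomposition $D$ {\it restricts} to $\T$ if $D\cap \T\in \SOD(\T)$.

\item\label{itr} For $M\in \DQ(\A)$ and $N\in \DQ(\Ao)$ we put $\langle M,N\rangle=R\Gamma(X,M\otimes_{\A}N)$. We set $\C\ann=\{N\in \DQ(\Ao):\ \langle \C,N\rangle=0\}$. The {\it transpose} of a couple $D=(\LL,\RR)$ is $D^t=(\RR\ann,\LL\ann)$.
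\end{enumerate}
\end{idefi}

\begin{itheo}\label{tmain}
I. The rule $D\mapsto D^t\cap \Dm(\Ao)$ gives a bijection
$$\SOD(\Dm(\A))\to \SOD(\Dm(\Ao)),$$
and the inverse is given by the same rule. In particular, $\SOD(\Dm(X))$ carries a canonical involution.

II. The rule $D\mapsto D^\perp_{\Dpl}$ gives an injection $\SOD(\Dm)\to \SOD(\Dpl)$. It is a bijection if $X$ has a dualizing complex.

III.1. Let $\T$ be $\Dp$, $\Db$, $\Dm$, or $\Du$, and let $D\in \SOD(\T)$. Then $D^{\coprod}$ is a decomposition of $\DQ$ that restricts to $D$ on $\T$. It also restricts to $\Dm$, and this embeds $\SOD(\T)$ into $\SOD(\Dm)$.

2. The images of $\SOD(\Du)$ and $\SOD(\Db)$ coincide, and the corresponding decompositions of $\DQ$ restrict to $\Dpl$ as well.

3. The bijection of part I maps the image of $\SOD(\Dp(\A))$ onto that of $\SOD(\Db(\Ao))$, and the image of $\SOD(\Db(\A))$ onto that of $\SOD(\Dp(\Ao))$.

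IV. Consequently, if $D\in \SOD(\Dp)$ then $D^\perp_{\T}\in \SOD(\T)$ for $\T=\Db$, $\Dm$, $\Dpl$, $\Du$, and $\DQ$. For $\T=\Db$ and $\T=\Du$ this gives a bijection $\SOD(\Dp)\to \SOD(\T)$, and $\C\mapsto \C\cap \Dp$ is a bijection from the right admissible subcategories of $\T$ onto the left admissible subcategories of $\Dp$.
\end{itheo}

\begin{irema}\label{rhist}
1. Theorem 1.3 of \cite{bon} assumes that $\A=\OO_X$ and that $X$ is proper over a Noetherian ring. To treat $\Dpl$ and $\Du$ it also needs $X$ to be projective. To describe $\SOD(\Db)$ it needs $X$ to be regular of finite dimension, or all integral closed subschemes of $X$ to admit regular alterations. Parts III and IV give all the conclusions of loc. cit. without these assumptions.

2. Parts I and II, and the description of $\SOD(\Du)$, have no counterpart in ibid. We know of no earlier version of parts I and II even for projective varieties. They are not consequences of statements about $\Dp$ or $\Db$. For instance, if $X$ is a K3 surface then $\Dp$, $\Db$, and $\Du$ have only the two trivial decompositions, whereas $\SOD(\Dm)$ and $\SOD(\Dpl)$ are infinite and the involution is non-trivial; see \S\ref{sex}.

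3. Over a field, the correspondence between $\SOD(\Dp)$ and $\SOD(\Db)$ goes back to \cite[Theorem A.1]{kks}; see \cite{ks} for a categorical treatment. These papers need properness too.

Without properness, the closest results we know are those of Manali Rahul \cite{mr}, who also allows coherent algebras. He extends decompositions from $\Dp$ to $\Dm$ (cf. also \cite[\S4]{kuz}), from $\Db$ to $\Dpl$ when $X$ is finite-dimensional and J-2, and from $\Dp$ to $\Db$ when one of the components is admissible on both sides. Thus the case $\T=\Dp$ of part III.1 is known. Lifting and restricting recollements of derived categories of algebras is studied in \cite{akly}.
\end{irema}

The main ingredient of the proof is the following statement. Kernels are recalled in \S\ref{snot}, and products of schemes are taken over $\z$ unless another base is indicated.

\begin{itheo}\label{tker}
Let $(\LL,\RR)$ be a decomposition of $\DQ$ that restricts to $\Dm$ and whose components are closed under coproducts. Let $\Phi$ be the projection onto $\RR$, and let $K$ be the kernel of the endofunctor $F\mapsto \Phi(F\otimes\A)$ of $\DQ(X)$.

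1. $K$ is bounded above, and each $H^i(K)$ is a coherent sheaf on a closed subscheme of $X\times X$ that is proper over the second factor.

2. The support of $H^i(K)$, with its reduced structure, is proper over the first factor as well.
\end{itheo}

\begin{irema}\label{rker}
1. Part 1 holds for any continuous functor that preserves $\Dm$. It is a variant of Theorem 3.0.2 of \cite{bnp}, which deals with bounded complexes and finitely presented morphisms in characteristic zero. We deduce it from a theorem of Neeman \cite{nee}. Kernels of projection functors were introduced in \cite{kuz}.

2. Part 2 is specific to projection functors. Indeed, pullback along a constant endomorphism of the affine line is an idempotent functor that preserves $\Dp$ and $\Dm$. Its kernel is not proper over the first factor, and its transpose does not preserve coherence.

To prove part 2 we view the support of $K$ as a relation on $X$. We show that its ``intervals'' are connected, and that the preorder generated by any relation of this sort is symmetric. One step (Lemma \ref{lcamp}) is a version of the dimension argument from Campana's construction of quotients by chains of subvarieties; see \cite{cam} and \cite[\S IV.4]{kol}.
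\end{irema}

The paper is organized as follows.

In \S\ref{sprel} we collect some facts on generators, kernels, and decompositions of $\DQ$.

In \S\ref{smain} we first deduce Theorem \ref{tmain} from Theorem \ref{tker}, and then prove the latter.

In \S\ref{ssupp} we give examples, discuss decompositions with several components, and list the questions that we leave open.

\section{Preliminaries}\label{sprel}

In \S\ref{snot} we fix our conventions and state the external results we use.

In \S\ref{ssod} we describe two operations on decompositions of $\DQ$.

\subsection{Generators, transposes, and kernels}\label{snot}

\begin{itemize}
\item Our triangulated categories come with their usual enhancements as $\z$-linear stable $\infty$-categories. So $\DQ(\A)$ is the category of right $\A$-module objects in $\DQ(X)$. A functor is {\it continuous} if it is $\z$-linear and preserves colimits.

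\item The symbols $\DQ^{\le n}$, $\DQ^{\ge n}$, $\tau_{\le n}$, and $\tau_{\ge n}$ refer to the standard $t$-structure. An exact functor is {\it bounded above} (resp. {\it below}) if for some $c$ it sends objects concentrated in degrees $\le 0$ (resp. $\ge 0$) to objects concentrated in degrees $\le c$ (resp. $\ge -c$). It is {\it bounded} if both conditions hold. For a bounded functor $\Phi$ and $c\gg 0$ we have
\begin{equation}\label{etrunc}
H^i(\Phi M)\cong H^i(\Phi\,\tau_{\ge i-c}\tau_{\le i+c}M)\quad\text{for all $M$ and $i$.}
\end{equation}

\item For a separated Noetherian scheme $Y$ the category $\DQ(Y)$ is compactly generated by a single perfect complex $G$; see \cite[Theorem 3.1.1]{bvdb}. Let $\C_1(G,n)$ be the class of direct summands of coproducts of the objects $G[i]$ with $|i|\le n$. Inductively, let $\C_{r+1}(G,n)$ be the class of direct summands of those $C$ that fit into a triangle $C'\to C\to C''$ with $C'\in \C_1(G,n)$ and $C''\in \C_r(G,n)$.
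\end{itemize}

\begin{lem}\label{lgen}
I. Let $Y$ and $G$ be as above.

1. If $j:U\to Y$ is the embedding of an affine open subscheme then $j_*\OO_U\in \C_n(G,n)$ for some $n$.

2. There is an $n$ such that for every $F\in \DQ(Y)$ the vanishing of $H^i(Y,G\otimes F)$ for $|i|\le n$ implies $H^0(F)=0$.

II. Let $G$ be a perfect generator of $\DQ(X)$.

1. $G\otimes \A$ is a compact generator of $\DQ$, and $\Dp$ is the subcategory of compact objects. The functor $P\mapsto P^\vee=\sHom_{\A}(P,\A)$ is an anti-equivalence $\Dp(\A)\to \Dp(\Ao)$, and $\RHom(P,-)\cong\langle -,P^\vee\rangle$ is a bounded functor.

2. Let $M\in \Dm$ be supported on a closed set $T\subset X$, and let $m\in \z$. Then there is a morphism $P\to M$ with cone in $\DQ^{\le m}$ such that $P$ is perfect and supported on $T$.

3. If a continuous endofunctor $\Phi$ of $\DQ$ sends $G\otimes\A$ into $\Dm$ then it is bounded above and $\Phi(\Dm)\subset \Dm$.
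\end{lem}
\begin{proof}
I.1. This is a particular case of \cite[Theorem 0.18]{nee}.

2. Choose $n$ that works in assertion I.1 for all members $U$ of a finite affine cover. Then the assumption gives $H^0(U,F)=H^0(Y,j_*\OO_U\otimes F)=0$ for each of them.

II.1. Biduality and the isomorphism $\sHom_{\A}(P,M)\cong M\otimes_{\A}P^\vee$ can be checked locally. Since $R\Gamma(X,-)$ is bounded and respects coproducts, the same is true for $\RHom(P,-)$. The object $G\otimes \A$ generates because the forgetful functor to $\DQ(X)$ is conservative. Hence the compact objects form the thick closure of $G\otimes\A$, and so they are perfect.

2. Suppose that $M\in \DQ^{\le n}$. By \cite[Tag 08ES]{stacks} there are a perfect $\OO_X$-complex $P_0$ supported on $T$ and a morphism $P_0\to M$ that is bijective on $H^i$ for $i>n$ and surjective on $H^n$. The cone of $P_0\otimes \A\to M$ lies in $\Dm\cap \DQ^{\le n-1}$ and is supported on $T$. It remains to iterate and apply the octahedral axiom.

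3. For an affine open $j:U\to X$ the complex $\Phi(j_*\OO_U\otimes \A)$ is bounded above by assertion I.1. If $M\in \DQ^{\le 0}$ then $j_*j^*M$ lies in the closure of $j_*\OO_U\otimes \A$ under colimits; hence $\Phi(j_*j^*M)$ has the same upper bound. The \v{C}ech resolution of $M$ for a finite affine cover now shows that $\Phi$ is bounded above. Next, $\Phi(\Dp)\subset \Dm$ by assertion II.1. So $\Phi(\Dm)\subset \Dm$ by assertion II.2.
\end{proof}

By part II.1 of the lemma, the pairing $\langle -,-\rangle$ identifies $\DQ(\Ao)$ with the category of continuous functors $\DQ(\A)\to D(\z)$, and vice versa. Hence each continuous endofunctor $\Phi$ of $\DQ(\A)$ has a continuous {\it transpose} $\Phi^t$, determined by
$$\langle \Phi M,N\rangle\cong \langle M,\Phi^tN\rangle.$$
Transposition is exact, reverses compositions, and satisfies $\Phi^{tt}\cong \Phi$.

We write $\bX^n$ for the $n$th {\it derived} power of $X$ over $\z$. It has the same underlying space as the ordinary power $X^n$, and the cohomology sheaves of objects of $\DQ(\bX^n)$ are quasi-coherent sheaves on $X^n$. Note that $X^n$ need not be Noetherian.

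By \cite[Theorem 1.2]{bfn}, $\DQ(\bX^n)$ is the $n$th tensor power of $\DQ(X)$ over $D(\z)$, and $\DQ(\bX^{n+1})$ is equivalent to the category of functors $\DQ(X)^{\times n}\to \DQ(X)$ that are continuous in each variable. An object $K$ corresponds to the functor
$$(F_1,\dots,F_n)\mapsto p_{n+1*}(K\otimes p_1^*F_1\otimes\dots\otimes p_n^*F_n),$$
and is called its {\it kernel}. We only need $n=1,2$. For $n=1$ the transposed functor is $F\mapsto p_{1*}(K\otimes p_2^*F)$.

\subsection{Smashing decompositions}\label{ssod}

A decomposition $D=(\LL,\RR)$ of one of our categories gives a triangle of $\z$-linear exact endofunctors
\begin{equation}\label{etri}
\Psi\to \id\to \Phi,
\end{equation}
where $\Psi$ and $\Phi$ are the projections onto $\LL=\Ker\Phi$ and $\RR=\Ker \Psi$. The decomposition restricts to a triangulated subcategory $\T$ if and only if $\Phi(\T)\subset \T$. Each component of $D$ is the orthogonal of the other one. Therefore two decompositions are equal as soon as one is contained in the other componentwise.

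A decomposition of $\DQ$ is {\it smashing} if both its components are closed under coproducts, that is, if $\Psi$ and $\Phi$ are continuous.

\begin{lem}\label{lsm}
1. If (\ref{etri}) is any triangle of continuous endofunctors of $\DQ$ with $\Phi\Psi=0=\Psi\Phi$, then $(\Ker\Phi,\Ker\Psi)$ is a smashing decomposition with projections $\Psi$ and $\Phi$.

Now let $D$ be a smashing decomposition with projections $\Psi$ and $\Phi$.

2. If $D$ restricts to a category $\T\supset \Dp$ then $D=(D\cap \T)^{\coprod}$. Hence $D$ and $D\cap \T$ have the same transpose and the same right orthogonals.

3. $D^t$ is a smashing decomposition of $\DQ(\Ao)$ with projections $\Psi^t$ and $\Phi^t$. Thus $D^{tt}=D$.

4. $D^\perp_{\DQ}$ is a decomposition of $\DQ$, and the projection onto its first component is the right adjoint $\Phi^r$ of the endofunctor $\Phi$.
\end{lem}
\begin{proof}
1. If $\Phi L=0$ and $\Psi R=0$ then every morphism $L\to R\cong\Phi R$ factors through $\Phi L=0$. The required triangles are given by (\ref{etri}).

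2. The objects $M$ with $\Psi M\in (\LL\cap \T)^{\coprod}$ form a localizing subcategory that contains $\Dp$. So it is all of $\DQ$. The same argument applies to $\Phi$.

3. Apply assertion 1 to the transpose of (\ref{etri}), and note that $\Ker \Phi^t=\RR\ann$ and $\Ker\Psi^t=\LL\ann$.

4. Passing to right adjoints in (\ref{etri}) gives a triangle $\Phi^r\to \id\to \Psi^r$. By adjunction, $\Phi^r$ takes values in $\LL^\perp_{\DQ}=\RR$ and $\Psi^r$ takes values in $\RR^\perp_{\DQ}$.
\end{proof}

\section{Main results}\label{smain}

In \S\ref{sext} we extend decompositions of $\Dp$, $\Db$, and $\Dm$ to $\DQ$.

In \S\ref{sproof} we deduce Theorem \ref{tmain} from Theorem \ref{tker}.

In \S\ref{sker} we prove Theorem \ref{tker}(1) and the connectedness of intervals. In \S\ref{srel} we use them to prove Theorem \ref{tker}(2). These two subsections depend on \S\ref{sprel} only.

\subsection{Extension statements}\label{sext}

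\begin{lem}\label{lauto}
Every exact endofunctor $\Phi$ of $\Dm$ is bounded above, and every exact endofunctor $\Phi$ of $\Du$ is bounded.
\end{lem}
\begin{proof}
Suppose that $\Phi$ is not bounded above. After shifting, we find objects $M_n\in \Dm\cap\DQ^{\le -n}$, $n\ge 1$, with $H^0(\Phi M_n)\neq 0$. The sum $M=\bigoplus M_n$ and all its subsums belong to $\Dm$. Hence the sheaves $\bigoplus_{n\le r}H^0(\Phi M_n)$ form a strictly increasing chain of subsheaves of the coherent sheaf $H^0(\Phi M)$, which is impossible. For the lower bound one argues in the same way with $M_n\in \Du\cap \DQ^{\ge n}$.
\end{proof}

\begin{lem}\label{lsing}
An exact functor $\Sigma:\Db\to \Dm$ that vanishes on $\Dp$ is zero.
\end{lem}
\begin{proof}
Otherwise there is a minimal closed set $T\subset X$ that supports a coherent $\A$-module not killed by $\Sigma$. A coherent module supported on $T_1\cup T_2$ is an extension of modules supported on $T_1$ and on $T_2$. So $T$ is irreducible; let $\xi$ be its generic point. Until the end of the proof, ``module'' means a coherent $\A$-module supported on $T$.

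By minimality, $\Sigma$ inverts every morphism of modules that is bijective at $\xi$. Recall that each $\A_\xi$-submodule of a stalk $M_\xi$ is the stalk of a submodule of $M$. Applying this to the graph of an isomorphism $M_\xi\cong M'_\xi$ inside $(M\oplus M')_\xi$, we see that the isomorphism class of $\Sigma M$ depends on $M_\xi$ only. Moreover, $M_\xi$ has finite length, so $M$ has a finite filtration whose quotients have simple or zero stalks at $\xi$. The ring $\A_\xi$ has finitely many simple modules. Hence there is a $c$ such that $\Sigma M\in \DQ^{\le c}$ for all modules $M$.

Now take a module $M$ and $m\in \z$, and let $M'$ be the cone of a morphism $P\to M$ given by Lemma \ref{lgen}(II.2). Then $M'\in \Db\cap \DQ^{\le m}$ is supported on $T$, so $\Sigma M\cong \Sigma M'\in \DQ^{\le c+m}$. As $m$ is arbitrary, $\Sigma M=0$. This contradicts the choice of $T$.
\end{proof}

\begin{pr}\label{pext}
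Let $\T$ be $\Dp$, $\Db$, or $\Dm$. Then $D\mapsto D^{\coprod}$ is a bijection from $\SOD(\T)$ onto the class of smashing decompositions that restrict to $\T$, and its inverse is the restriction. All these smashing decompositions restrict to $\Dm$.
\end{pr}
\begin{proof}
Take the triangle (\ref{etri}) of $D\in \SOD(\T)$, restrict it to $\Dp$, and form the left Kan extension along $\Dp\subset\DQ$. We obtain a triangle $\bar\Psi\to \id\to \bar\Phi$ of continuous endofunctors of $\DQ$, together with a morphism from its restriction to $\T$ into (\ref{etri}). By Lemma \ref{lgen}(II.3), $\bar \Phi$ is bounded above and preserves $\Dm$.

Let $\Sigma:\T\to \Dm$ be the cone of $\bar\Phi|_{\T}\to \Phi$. It vanishes on $\Dp$, and we claim that it is zero. For $\T=\Db$ this is Lemma \ref{lsing}. For $\T=\Dm$ the functor $\Sigma$ is bounded above by Lemma \ref{lauto}, so the claim follows from Lemma \ref{lgen}(II.2).

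Thus $\bar\Psi$ and $\bar\Phi$ extend $\Psi$ and $\Phi$. Therefore the continuous functors $\bar\Phi\bar\Psi$ and $\bar\Psi\bar\Phi$ vanish on $\Dp$, and hence everywhere. It remains to apply Lemma \ref{lsm}(1,2).
\end{proof}

\subsection{The proof of Theorem \ref{tmain}}\label{sproof}

Theorem \ref{tker} enters through the first two parts of the following statement.

\begin{pr}\label{pkey}
Let $D$ be a smashing decomposition that restricts to $\Dm$, and let $\Phi$ be the projection onto its second component.

1. $\Phi^t$ preserves $\Dm(\Ao)$.

2. The right adjoint $\Phi^r$ preserves $\Dpl$.

3. If $\Phi$ preserves $\Dp$ then $\Phi^t$ is bounded and preserves $\Db(\Ao)$, $\Dpl(\Ao)$, and $\Du(\Ao)$.

4. If $\Phi$ preserves $\Db$ then $\Phi^t$ preserves $\Dp(\Ao)$.
\end{pr}
\begin{proof}
Let $G$ be a perfect generator of $\DQ(X)$. Let $\Phi_0$ be the endofunctor $F\mapsto \Phi(F\otimes \A)$ of $\DQ(X)$, and let $K$ be its kernel. Choose $d$ such that $p_{1*}$ and $p_{2*}$ send $\DQ^{\le 0}(\bX^2)$ into $\DQ^{\le d}(X)$.

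By Theorem \ref{tker}, each truncation $\tau_{\ge -m}K$ is a finite extension of shifts of {\it elementary} kernels. By this we mean direct images of coherent sheaves $\mathcal{G}$ on reduced closed subschemes $Z\subset X\times X$ both of whose projections $r_1,r_2:Z\to X$ are proper.

1. The transpose of $\Phi_0$ is $F\mapsto \Phi^t(\A\otimes F)$. Hence $\Phi^t(\A\otimes G)\cong p_{1*}(K\otimes p_2^*G)$ in $\DQ(X)$. Replacing $K$ by an elementary kernel in this formula gives $r_{1*}(\mathcal{G}\otimes r_2^*G)$, which lies in $\Db(X)$ because $r_1$ is proper. If $G\in \DQ^{\le a}(X)$ then replacing $K$ by $\tau_{\le -m-1}K$ gives an object of $\DQ^{\le a+d-m-1}(X)$. Letting $m$ grow, we obtain $\Phi^t(\A\otimes G)\in \Dm(\Ao)$. Now apply Lemma \ref{lgen}(II.3) to $\Ao$.

2. First we check that the right adjoint $\Phi_0^r$ preserves $\Dpl(X)$. For an elementary kernel the right adjoint is $F\mapsto r_{1*}\sHom(\mathcal{G},r_2^!F)$. It preserves $\Dpl(X)$, since $r_1$ is proper and $r_2^!$ preserves bounded below complexes with coherent cohomology \cite[Tag 0AU1]{stacks}. For the kernel $\tau_{\le -m-1}K$ the right adjoint sends $\DQ^{\ge 0}(X)$ into $\DQ^{\ge m+1-d}(X)$. Letting $m$ grow proves the claim.

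The forgetful functor $\DQ\to \DQ(X)$ has the right adjoint $J=\sHom_{\OO_X}(\A,-)$, and $\Phi^rJF\cong \Phi_0^rF$ in $\DQ(X)$. Let $N\in \Dpl\cap \DQ^{\ge 0}$. Then $JN$ lies in the same class. So does the cone $N'$ of the unit $N\to JN$, because the unit is a split monomorphism over $\OO_X$. In the exact sequence
$$H^{i-1}(\Phi^rN')\to H^i(\Phi^rN)\to H^i(\Phi^rJN)$$
the last term is coherent. Since $\Phi$ is bounded above, $\Phi^r$ is bounded below. Hence induction on $i$, carried out for all such $N$ simultaneously, shows that $H^i(\Phi^rN)$ is coherent.

3. We have $R\Gamma(X,G\otimes \Phi^tN)\cong \langle \Phi(G\otimes \A),N\rangle$. This functor of $N$ is bounded, since $\Phi(G\otimes\A)$ is perfect. So $\Phi^t$ is bounded by Lemma \ref{lgen}(I.2). The rest follows from assertion 1 and (\ref{etrunc}).

4. Let $P\in \Dp(\Ao)$ and $N=\Phi^tP$. Then $N\in \Dm(\Ao)$ by assertion 1, and $\langle M,N\rangle\cong \langle\Phi M,P\rangle$ is bounded for every $M\in \Db$. Taking $M=G\otimes \A$ and applying Lemma \ref{lgen}(I.2), we obtain $N\in \Db(\Ao)$.

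Next let $x$ be a closed point, and let $M$ be the quotient of $\A_x$ by its Jacobson radical, viewed as a skyscraper module. Then $M\otimes_{\A_x}N_x=\langle M,N\rangle$ is bounded. Resolve $N$ by finitely generated free modules over an affine neighbourhood of $x$. A sufficiently high syzygy $Q$ satisfies $\operatorname{Tor}_1^{\A_x}(M,Q_x)=0$. Hence $Q_x$ is projective: this can be checked after completion, where a projective cover exists and its kernel vanishes by Nakayama's lemma. So $Q$ is projective, and $N$ is perfect, near $x$. These neighbourhoods of closed points cover $X$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{tmain}]
Using Proposition \ref{pext}, we identify the decompositions of $\Dp$, $\Db$, and $\Dm$ with smashing decompositions. By Lemma \ref{lsm}(2) this affects neither transposes nor right orthogonals.

I. Combine Lemma \ref{lsm}(3) with Proposition \ref{pkey}(1), applied to both $\A$ and $\Ao$.

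II. By Lemma \ref{lsm}(4) and Proposition \ref{pkey}(2), $D^\perp_{\Dpl}$ is a decomposition of $\Dpl$.

Suppose that $M\in \Dm$ is left orthogonal to $\LL^\perp_{\Dpl}$. Then $\Hom(\Phi M,N)\cong \Hom(M,\Phi^rN)=0$ for all $N\in \Dpl$. Taking $N=\tau_{\ge n}\Phi M$ for all $n$, we obtain $\Phi M=0$. Thus $\LL\cap\Dm$ is the left orthogonal of $\LL^\perp_{\Dpl}$ in $\Dm$, and our map is injective.

Now let $\omega$ be a dualizing complex. Then $\DD=\sHom_{\OO_X}(-,\omega)$ gives mutually inverse anti-equivalences between $\Du(\A)$ and $\Du(\Ao)$ that exchange $\Dpl$ and $\Dm$. Indeed, the biduality morphism is $\A$-linear, so this follows from the case $\A=\OO_X$; see \cite[Tag 0AU3]{stacks}. Given $E=(\LL,\RR)\in \SOD(\Dpl)$, the couple $\DD E=(\DD\RR,\DD\LL)$ is a decomposition of $\Dm(\Ao)$. Hence $D=\DD\bigl((\DD E)^\perp_{\Dpl(\Ao)}\bigr)$ is a decomposition of $\Dm$. Its components are the left orthogonals of $\LL$ and $\RR$ in $\Dm$. So the decomposition $D^\perp_{\Dpl}$ contains $E$ componentwise, and therefore equals it.

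III. Assertion 3 follows from Proposition \ref{pkey}(3,4), applied to both $\A$ and $\Ao$. Assertion 1 for $\T\neq \Du$ follows from Proposition \ref{pext}. It remains to treat $\Du$.

Let $\bar D$ be a smashing decomposition that restricts to $\Db$. By assertion 3 it is the transpose of one that restricts to $\Dp(\Ao)$. By Proposition \ref{pkey}(3), its projections are bounded and it restricts to $\Dpl$ and $\Du$.

Conversely, let $D\in \SOD(\Du)$. Its projections are bounded by Lemma \ref{lauto}, so $D$ restricts to $\Db$. Put $\bar D=(D\cap \Db)^{\coprod}$. The projections of $D$ and of $\bar D\cap \Du$ are bounded and agree on $\Db$. By (\ref{etrunc}) they vanish on the same objects. Hence $D=\bar D\cap \Du$ and $D^{\coprod}=\bar D$. This completes the proof of assertions 1 and 2.

IV. The rule $D=(\LL,\RR)\mapsto D^\vee=(\RR^\vee,\LL^\vee)$ is a bijection $\SOD(\Dp(\A))\to \SOD(\Dp(\Ao))$, and $(D^\vee)^t=D^\perp_{\DQ}$ by Lemma \ref{lgen}(II.1). So the statements about decompositions follow from part III. The last statement follows from them since $\LL^\perp_{\T}\cap \Dp=\RR$.
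\end{proof}

\subsection{Kernels of projection functors}\label{sker}

In this subsection and the next one we use the notation of Theorem \ref{tker}, and write $\Phi_0(F)=\Phi(F\otimes \A)$.

We fix an affine morphism $g:X\to Y$ with $Y$ proper over $\z$. To construct it, choose an affine morphism from $X$ to a separated scheme $X_0$ of finite type over $\z$; see \cite[C.9 and C.7]{tt}. Then compactify $X_0$ by Nagata's theorem \cite[Tag 0F41]{stacks}, and blow up the boundary to make the open embedding affine.

A closed subscheme of $X\times X$ will be called {\it $g$-finite} if it is finite over $Y\times X$. Such a subscheme is Noetherian and proper over the second factor, and its fibres over this factor have dimension at most $\dim Y$.

\begin{lem}\label{lfin}
1. Let $\mathcal{F}$ be a quasi-coherent sheaf on $X\times X$ such that $(g\times \id)_*\mathcal{F}$ is coherent. Then $\mathcal{F}$ is a coherent sheaf on a $g$-finite subscheme.

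2. Let $f:W\to X\times X$ be a morphism such that $p_2f$ is proper. Then $f$ is proper and factors through a $g$-finite subscheme.
\end{lem}
\begin{proof}
1. The image of $(g\times \id)_*\OO_{X\times X}$ in the endomorphism sheaf of $(g\times\id)_*\mathcal{F}$ is a coherent algebra on the Noetherian scheme $Y\times X$. Its relative spectrum is the required subscheme.

2. Both $f$ and $(g\times \id)f$ are proper, because $X$ and $Y$ are separated. Apply assertion 1 to the sheaf $H^0(f_*\OO_W)$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{tker}(1)]
For affine open subschemes $j:U\to X$ and $V\subset X$ we have $R\Gamma(U\times V,K)\cong R\Gamma(V,\Phi_0(j_*\OO_U))$. So $K$ is bounded above by Lemma \ref{lgen}(II.3).

Fix an affine open $V=\spe B\subset X$. Let $\mathbf{Y}$ be the derived product of $Y$ and $V$, and let $\pi:\mathbf{Y}\to Y$ be the projection. Let $N_0\in \DQ(\mathbf{Y})$ be the restriction of $(g\times \id)_*K$. By Lemma \ref{lfin}(1), it suffices to prove that $N_0$ has coherent cohomology. We use the usual ``ghost'' argument.

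Take a perfect generator $G$ of $\DQ(Y)$. For $N\in \DQ(\mathbf{Y})$ put
$$h^i(N)=H^i(Y,G\otimes \pi_*N)\cong\Hom(\pi^*G^\vee,N[i]),$$
and call $N$ {\it small} if all the $B$-modules $h^i(N)$ are finitely generated. Small objects form a triangulated subcategory. The object $N_0$ is small because $h^i(N_0)\cong H^i(V,\Phi_0(g^*G))$. The object $\pi^*G^\vee$ is small because $Y$ is proper. It also has coherent cohomology, as $Y$ is of finite type over $\z$. We will show that $H^0(N_0)$ is coherent, using only that $N_0$ is small; shifting then gives all degrees.

Let $j:U\to Y$ be an affine open subscheme, and choose $n$ as in Lemma \ref{lgen}(I.1). We construct small objects $N_0\to N_1\to\dots\to N_n$. Given $N_r$, choose a morphism into it from a finite sum of shifts of $\pi^*G^\vee$ that is surjective on $h^i$ for $|i|\le n$, and let $N_{r+1}$ be its cone. Then $N_r\to N_{r+1}$ induces zero on $H^0(Y,C\otimes \pi_*-)$ for all $C\in \C_1(G,n)$. By the long exact sequences and induction on $s$, the composition of $s$ consecutive arrows induces zero for all $C\in \C_s(G,n)$.

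Taking $C=j_*\OO_U$, we see that $H^0(N_0)\to H^0(N_n)$ vanishes over $U\times V$. The fibre of $N_0\to N_n$ is a finite extension of shifts of $\pi^*G^\vee$, so it has coherent cohomology. Hence $H^0(N_0)$ is coherent over $U\times V$.
\end{proof}

For $n\ge 1$, let $Z_n\subset X\times X$ be the reduced union of the diagonal and of the supports of the sheaves $H^i(K)$ with $i\ge -n$. These subschemes increase with $n$, and they are $g$-finite by Lemma \ref{lfin}(2). From now on $\Omega$, $\Omega'$, and $k$ denote algebraically closed fields.

The following proposition is the only step in the proof of Theorem \ref{tker} that uses the fact that $\Phi$ is a projection.

\begin{pr}\label{pint}
Let $(x,y)\in Z_m(\Omega)$. Then for some $n\ge m$ the points $x$ and $y$ lie in the same connected component of the proper $\Omega$-scheme
$$I_n(x,y)=\{u\in X_\Omega:\ (x,u)\in Z_n,\ (u,y)\in Z_n\}.$$
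\end{pr}
\begin{proof}
We may assume that $x\neq y$. Then $(x,y)$ lies in the support of some $H^i(K)$.

{\it Step 1.} Let $E',E,E''\in \DQ(\bX^3)$ be the kernels of the functors that send $(F_1,F_2)$ to
$$\Phi(F_2\otimes F_1\otimes \A),\qquad \Phi(F_2\otimes \Phi(F_1\otimes \A)),\qquad F_2\otimes \Phi(F_1\otimes\A),$$
respectively. Then $E'\cong \delta'_*K$ and $E''\cong\delta''_*K$ for the closed embeddings $\delta'(a,b)=(a,a,b)$ and $\delta''(a,b)=(a,b,b)$. The morphism $\eta:\id\to \Phi$ gives morphisms
$$E'\to E\leftarrow E''.$$
Let $q=p_{13}:\bX^3\to \bX^2$. Applying $q_*$ to a kernel amounts to setting $F_2=\OO_X$. Since $\Phi\eta$ and $\eta\Phi$ are invertible, both morphisms become isomorphisms after applying $q_*$.

{\it Step 2.} We bound the supports. Choose $c\ge 0$ with $K\in \DQ^{\le c}(\bX^2)$, and put $W_n=p_{12}^{-1}(Z_n)\cap p_{23}^{-1}(Z_n)\subset X^3$. This subscheme contains $\delta'(Z_n)$ and $\delta''(Z_n)$. The functorial bar resolution of the $\A$-module $\Phi(F_1\otimes \A)$ presents $E$ as the geometric realization of a simplicial object with terms
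$$p_{12}^*K\otimes p_2^*\A^{\otimes r}\otimes p_{23}^*K,\qquad r\ge 0.$$
Hence $E$ is concentrated in degrees $\le c-n-1$ outside $W_n$.

Choose $d$ with $q_*\DQ^{\le 0}(\bX^3)\subset \DQ^{\le d}(\bX^2)$, and $n\ge m$ with $c-n\le i-d$. Replace $E'$, $E$, and $E''$ by their truncations $\tau_{\ge i-d}$. This does not change $H^iq_*$, so we still have isomorphisms
\begin{equation}\label{eiso}
H^i(K)\cong H^i(q_*E')\stackrel{\sim}{\to} H^i(q_*E)\stackrel{\sim}{\leftarrow} H^i(q_*E'').
\end{equation}
Now $E'$, $E$, and $E''$ vanish outside $\delta'(Z_n)$, $W_n$, and $\delta''(Z_n)$, respectively.

{\it Step 3.} Let $S$ be the spectrum of the strict henselization of $\bX^2$ at $(x,y)$. Base change to $S$ is $t$-exact and commutes with $q_*$; we denote it by a subscript. The scheme $W_n=Z_n\times_XZ_n$ is proper over the third factor. By Lemma \ref{lfin}(2), $q|_{W_n}$ is proper and factors through a Noetherian closed subscheme of $X\times X$. So $W_{n,S}$ is proper over a strictly henselian Noetherian local ring. By \cite[18.5.19]{ega}, its connected components correspond to those of its closed fibre, and hence to those of $I_n(x,y)$.

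Suppose that $x$ and $y$ lie in different components. Then $W_{n,S}$ is a disjoint union of closed subsets $C'$ and $C''$ that contain $(x,x,y)$ and $(x,y,y)$, respectively. The scheme $Z_{n,S}$ is local, hence connected. Therefore $E'_S$ is supported on $C'$ and $E''_S$ is supported on $C''$. Moreover, $E_S$ is the direct sum of an object supported on $C'$ and an object supported on $C''$.

There are no non-zero morphisms between objects supported on disjoint closed sets. So the two arrows in (\ref{eiso}) land, over $S$, in complementary summands of $H^i(q_*E)_S$. As both are bijective, $H^i(K)_S=0$. This is impossible, because $S$ is faithfully flat over the local ring at a point of the support of $H^i(K)$.
\end{proof}

\subsection{Relations with connected intervals are symmetric}\label{srel}

The scheme $Z_n\times_X\dots\times_XZ_n$ of chains $(x_0,\dots,x_n)$ with all $(x_i,x_{i+1})\in Z_n$ is proper over the last factor. Let $T_n\subset X\times X$ be its reduced image under $(x_0,\dots,x_n)\mapsto (x_0,x_n)$. By Lemma \ref{lfin}(2), $T_n$ is closed and $g$-finite. Clearly, $Z_n\subset T_n\subset T_{n+1}$.

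For $x,y\in X(\Omega)$ we write $x\le y$ if $(x,y)\in T_n(\Omega)$ for some $n$. This is the preorder on $X(\Omega)$ generated by the relations $Z_n(\Omega)$, and the validity of $x\le y$ does not depend on enlarging $\Omega$. We write $x\sim y$ if $x\le y$ and $y\le x$. We write $x<y$ if $x\le y$ and $x\not\sim y$.

\begin{lem}\label{lcamp}
Let $W\subset X_k$ be an integral closed subscheme of finite type over $k$. Let $\Gamma\subset W\times_kW$ be an integral closed subscheme that contains the diagonal and maps into some $T_n$. Then $a\sim b$ for every geometric point $(a,b)$ of $\Gamma$.
\end{lem}
\begin{proof}
We may enlarge $\Gamma$, and so assume that it is maximal among the subschemes with these properties. Since all the $T_n$ are closed, it suffices to treat one geometric point over the generic point of $\Gamma$.

Put $e=\dim \Gamma-\dim W$. For $b\in W(\Omega)$ lying over the generic point of $W$, consider the fibres
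$$\Gamma_b=\{a:\ (a,b)\in \Gamma\},\qquad \Gamma^b=\{c:\ (b,c)\in \Gamma\}$$
in $W_\Omega$. Each is obtained by extension of scalars from an irreducible $k(W)$-scheme on which the diagonal gives a rational point. Hence every irreducible component of either fibre has dimension $e$, dominates $\Gamma$, and contains $b$.

Fix such a point $b$, and choose components $F\subset \Gamma_b$ and $F'\subset \Gamma^b$. The product $F\times_\Omega F'$ is irreducible and maps into $T_{2n}$. The closure of its image in $W\times_kW$ contains the image of $F\times\{b\}$, which is dense in $\Gamma$. By maximality this closure equals $\Gamma$.

Let $c\in F'(\Omega')$ be a geometric generic point of $F'$. Then $(b,c)$ lies over the generic point of $\Gamma$, so $c$ lies over the generic point of $W$. We have just seen that $F_{\Omega'}\subset \Gamma_c$. Having dimension $e$, $F_{\Omega'}$ is a component of $\Gamma_c$, and so it contains $c$. Thus $c$ is a point of $\Gamma_b$, whence $c\le b$.
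\end{proof}

\begin{pr}\label{psym}
The preorder $\le$ is symmetric.
\end{pr}
\begin{proof}
Suppose that $x_0<y_0$ for some $x_0,y_0\in X(k)$. In this proof a {\it point} is an element $a\in X(\Omega)$ such that $\Omega\supset k$ and $a\le y_0$. Thus every point lies on one of the proper $k$-schemes $R_n=\{a:\ (a,y_0)\in T_n\}\subset X_k$. Let $\dim a$ be the dimension of the closure of the image of $a$ in $X_k$; it is at most $\dim Y$. Put
$$\beta(a)=\min\{\dim w:\ w\sim a\},$$
where $w$ runs through points over all extensions of the field of $a$. Choose points $x<y$, over some field $\Omega$, for which $\beta(y)$ is as large as possible.

{\it Step 1.} Apply Proposition \ref{pint} to each step of a chain from $x$ to $y$. We obtain a connected closed subscheme $I\subset X_\Omega$ that is proper over $\Omega$, contains $x$ and $y$, and satisfies $x\le u\le y$ for all its geometric points $u$.

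The subset $I_0\subset I$ defined by the condition $y\le u$ is stable under specialization. It contains $y$ but not $x$. Since $I$ is connected, some irreducible component $C$ of $I$ meets $I_0$ without being contained in it. Give $C$ the reduced structure. Let $u$ be a geometric generic point of $C$, and let $v\in C(\Omega)$ be a closed point in $I_0$. Then
$$x\le u<y\quad\text{and}\quad v\sim y.$$

{\it Step 2.} Choose a field $\Omega'\supset \Omega(C)$ over which $u$ is defined, and a point $w\in X(\Omega')$ such that $w\sim u$ and $\dim w=\beta(u)$. By Chevalley's extension theorem, the residue map $\OO_{C,v}\to \Omega$ extends to a homomorphism $V\to \Omega$ from a valuation ring $V$ of $\Omega'$ whose kernel is the maximal ideal. Note that $\Omega\subset V$ and that this homomorphism is the identity on $\Omega$.

Since $R_n(\Omega')=R_n(V)$, each point $a\in X(\Omega')$ has a specialization $\bar a\in X(\Omega)$. We have $\bar u=v$ and $\bar x=x$. Since the $T_n$ are closed, $a\le b$ implies $\bar a\le \bar b$. Moreover, $\dim \bar a\le \dim a$, and equality holds only if $a$ and $\bar a$ have the same image in $X_k$. In particular, $\bar w\sim v\sim y$, and therefore
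\begin{equation}\label{ebeta}
\beta(y)\le \dim \bar w\le \dim w=\beta(u).
\end{equation}

{\it Step 3.} We have $x<u$. Indeed, $u\le x$ would give $y\le v=\bar u\le \bar x=x$. Hence $\beta(u)\le \beta(y)$ by the choice of $x$ and $y$, and equality holds throughout (\ref{ebeta}). So $w$ and $\bar w$ lie over the generic point of the same integral closed subscheme $W$ of some $R_n$.

Let $\Gamma$ be the reduced closure of the image of $(w,\bar w)$ in $W\times_kW$. It contains the specialization $(\bar w,\bar w)$, and so it contains the diagonal. Since $w\le u\le y\le \bar w$, it maps into some $T_n$. Lemma \ref{lcamp} now gives $w\sim \bar w$. Thus $u\sim y$, which contradicts Step 1.
\end{proof}

\begin{proof}[The proof of Theorem \ref{tker}(2)]
Let $\sigma$ be the involution of $X\times X$ that swaps the factors. The scheme $Z_m$ is reduced and has finitely many generic points. By Proposition \ref{psym}, their images under $\sigma$ lie in $T_n$ for $n\gg 0$. So $\sigma(Z_m)$ is a closed subscheme of $T_n$, which is proper over the second factor. Hence $Z_m$ is proper over the first factor. For $m\ge -i$ it contains the reduced support of $H^i(K)$ as a closed subscheme.
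\end{proof}

\section{Examples and remarks}\label{ssupp}

In \S\ref{sex} we show that $\SOD(\Dm)$ can be much larger than $\SOD(\Db)$.

In \S\ref{srem} we record two consequences of Theorem \ref{tmain} and two open questions.

\subsection{Decompositions of $\Dm$ attached to line bundles}\label{sex}

The construction below is the standard one by successive universal morphisms.

\begin{pr}\label{pex}
Let $X$ be a smooth connected projective variety over $k$ with $H^1(X,\OO_X)=0$, and let $\A=\OO_X$.

1. For each line bundle $L$, the category $\LL_L=\{M\in \Dm:\ \RHom(M,L)=0\}$ is the first component of a decomposition $D_L=(\LL_L,\RR_L)$ of $\Dm$.

2. $D_L$ determines $L$ up to isomorphism. The involution of Theorem \ref{tmain}(I) sends $D_L$ to $D_{L^{-1}\otimes \omega_X}$.

3. If $X$ is a K3 surface then $\SOD(\Dm)$ and $\SOD(\Dpl)$ are infinite, whereas $\Dp=\Db$ and $\Du$ have only trivial decompositions.
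\end{pr}
\begin{proof}
1. Put $\RR_L=(\LL_L)^\perp_{\Dm}$. For $M\in \Dm$ the spaces $\Hom(M,L[i])$ are finite-dimensional, and they vanish for $i<n_0$ if $n_0$ is small enough. Put $M_{n_0}=M$. Given $M_n$ with $\Hom(M_n,L[i])=0$ for $i<n$, let $M_{n+1}$ be the fibre of the canonical morphism
$$M_n\to \Hom(M_n,L[n])^*\otimes_k L[n].$$
Since $\Hom(L,L)=k$ and $\Hom(L,L[1])=0$, we have $\Hom(M_{n+1},L[i])=0$ for $i\le n$.

The cone of $M_{n+1}\to M_n$ is concentrated in degree $-n$. Since the $t$-structure on $\DQ$ is left complete, the homotopy limit $M_\infty$ lies in $\Dm$, and the cone of $M_\infty\to M_n$ lies in $\DQ^{\le -n}$. Hence $M_\infty\in \LL_L$. The cone of $M_\infty\to M$ is a homotopy limit of finite extensions of shifts of $L$, so it lies in $\RR_L$.

2. The construction shows that the cohomology sheaves of every object of $\RR_L$ are direct sums of copies of $L$. So $L$ is the only line bundle in $\RR_L$. Using truncations, we also see that an object $N$ of $\Dm$ lies in $\RR_L\ann$ if and only if $R\Gamma(X,L\otimes N)=0$. By Serre duality this means that $N\in \LL_{L^{-1}\otimes\omega_X}$.

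3. The group $\operatorname{Pic}(X)$ is infinite, so $\SOD(\Dm)$ is infinite by assertion 2. The category $\Db$ has no non-trivial decompositions: by Serre duality any decomposition is completely orthogonal, and $X$ is connected. Now apply Theorem \ref{tmain}(II, III.2).
\end{proof}

\subsection{Further consequences and open questions}\label{srem}

\begin{rema}
1. A decomposition with several components is the same thing as a chain of right admissible subcategories; see \cite[Proposition 4.2.2]{bon}. Each map in Theorem \ref{tmain} either preserves or reverses inclusions of first components, and so does its inverse on the image. Hence the theorem gives the corresponding injections and bijections for decompositions of any fixed length.

2. Assume that $\Dp=\Db$, as is the case if $\A=\OO_X$ and $X$ is regular. Then Theorem \ref{tmain}(IV) says that a subcategory of $\Db$ is left admissible if and only if it is right admissible. No properness is needed for this.
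\end{rema}

\begin{rema}
We were not able to remove two assumptions from Theorem \ref{tmain}, and we know of no counterexample without either of them.

1. The first is separatedness. It makes the diagonal, and the images of proper correspondences, closed in $X\times X$. Without it Theorem \ref{tker} fails as stated even for $\Phi=\id$, so a different description of kernels would be needed.

2. The second is the existence of a dualizing complex. It is used only for the surjectivity in part II, and it holds, for example, whenever $X$ is of finite type over a field or over $\z$.
\end{rema}

\end{document}
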